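\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\cord}{\mathrm{COrd}}
\newcommand{\Cord}{\mathbf{COrd}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\dnk}{\delta_{\mathrm{nK}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gsup}{\operatorname{gsup}}
\newcommand{\Lower}{\operatorname{Lower}}
\newcommand{\Rough}{\operatorname{Rough}}
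\newcommand{\Skip}{\mathrm{Skip}}
\newcommand{\va}{\bar\alpha}
\newcommand{\vb}{\bar\beta}
\newcommand{\vg}{\bar\gamma}
\newcommand{\vt}{\bar\tau}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{The computable functions on the space of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly characterized the standard representation of the countable ordinals by the computability of four operations. We weaken the hypothesis of his theorem, and strengthen its conclusion to a description of all computable functions: A partial function of finitely or countably many ordinals is computable iff it is defined by a computably enumerable system of equations built from suprema and minima. The equations refer to ordinals only, never to their names.

As an application, we obtain a purely order-theoretic condition that is necessary and sufficient for a function with countable domain to be computable relative to some oracle. We also derive an extension theorem and a selection theorem.
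\end{abstract}

\section{Introduction}
The computable functions on the natural numbers can be described by machines acting on numerals, or by the systems of equations of \name{Herbrand}, \name{G\"odel} and \name{Kleene} \cite{kleene}. For the countable ordinals, \name{Pauly} \cite{pauly} asked which functions should count as computable, and proposed an answer of the first kind. He introduced a represented space $\Cord$, and proved that its representation is the only one, up to equivalence, for which zero, successor, countable supremum and the operation $\Lower$ of listing all smaller ordinals are computable (Theorem \ref{theo:pauly} below).

That theorem fixes the class of computable functions, but does not describe it. Its members are identified one at a time in \cite{pauly}. A general description has to account for machines that exploit accidental features of the names they receive, and of which we only know that the ordinal they produce does not depend on those features.

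We strengthen the theorem in three steps. By Theorem \ref{theo:rough}, $\Lower$ can be replaced by a strictly weaker operation, in whose output each ordinal may be off by any finite amount. Our main result, Theorem \ref{theo:main}, states that the computable functions $f :\subseteq \Cord^\N \to \Cord$ are exactly those of the form
\[ f(\va) = \min_{n \in \N} \big( \omega \cdot G_{e_n}(\va) + n \big), \]
where the $G_e$ come from the unique solution of a computably enumerable system of equations
\[ G_e(\va) = \sup \big( H_d(\vb) + 1 \big), \qquad H_d(\va) = \min G_e(\vb), \]
in which $\vb$ arises from $\va$ by picking finitely many ordinals below ones already present. There is no side condition on the system. Finally, Theorem \ref{theo:reflect} shows that on countable domains, computability relative to an oracle is equivalent to an elementary reflection property of $f$.

We are not aware of an earlier characterization of either class of functions. The closest results concern particular operations: those in \cite{pauly}, and those of \name{Hamkins} and \name{Li} for a different representation, surveyed in \cite[Subsection 3.2]{pauly}. Later work has pursued the Weihrauch degrees arising in \cite{pauly}, e.g.~\cite{kmp}, and the propositions expressible by inequalities between Brouwer trees in type theory \cite{dejong}. Much is known about a single threshold. Having rank above $\omega\xi + n$ is a $\Sigma^0_{2\xi+1}$-property of trees, and sharp bounds of this kind were obtained by \name{Greenberg}, \name{Montalb\'an} and \name{Slaman} \cite{gms}, and recently for the Lusin height by \name{K\"oksal}, \name{Lichman} and \name{Solecki} \cite{kls}. Example \ref{ex:shift} shows that the complexity of the individual thresholds does not decide whether a function is continuous.

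Our proofs borrow three known tools. The first is the product of trees with delays, as used by \name{Shore} \cite{shore}, see also \cite{goh,kls}. The second is \name{Vaught}'s category proof \cite{vaught} of the Lopez-Escobar theorem, which has effective \cite{vandenboom,kmv} and real-valued \cite{bdnt} versions. Theorem \ref{theo:main} can be seen as an ordinal-valued member of this family. The third is \name{Steel}'s retagging of trees \cite{steel}.

\subsection{Represented spaces and the space $\Cord$}
We follow the terminology of \cite{pauly,synthetic}. A \emph{representation} of a set $X$ is a partial surjection $\delta :\subseteq \Baire \to X$, and $p$ is a \emph{name} of $\delta(p)$. A \emph{realizer} of a partial, possibly multivalued, map sends each name of an argument to a name of a value. The map is \emph{computable} (\emph{continuous}) if some realizer is. Continuity thus means computability relative to an oracle, and does not refer to the order topology. We write $\mathcal{C}(\mathbf{X},\mathbf{Y})$ for the space of continuous maps and $\mathbf{X}^\N$ for $\mathcal{C}(\N,\mathbf{X})$.

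The space $\Cord$ is the set $\cord$ of countable ordinals with the inductively defined representation
\[ \dnk(0p) = 0, \qquad \dnk(1p) = \dnk(p) + 1, \qquad \dnk(2\langle p_0,p_1,\ldots\rangle) = \sup_{i \in \N} \dnk(p_i). \]
A \emph{list} is a sequence whose entries are ordinals or a recognizable symbol $\Skip$. The multivalued map $\Lower$ sends $\alpha$ to any list containing exactly the ordinals below $\alpha$.

\begin{theorem}[{\name{Pauly} \cite[Proposition 4 and Theorem 8]{pauly}}]
\label{theo:pauly}
Let $\delta$ be a representation of $\cord$.
\begin{enumerate}
\item If $0$, $+1$ and countable $\sup$ are computable for $\delta$, then $\id : \Cord \to (\cord,\delta)$ is computable.
\item The map $\id : (\cord,\delta) \to \Cord$ is a computable isomorphism iff $0$, $+1$, countable $\sup$ and $\Lower$ are computable for $\delta$.
\end{enumerate}
\end{theorem}

We write $\va = (\alpha_j)_{j \in \N}$ for elements of $\cord^\N$. Functions of finitely many ordinals are treated as partial functions on $\cord^\N$ by padding with zeros.

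\section{Ranks and game values}
Let $\Omega = \cord \cup \{\infty\}$, where $\infty$ is the largest element and $\infty + n = \omega \cdot \infty = \infty$. We set $\sup \emptyset = 0$ and $\min \emptyset = \infty$. The letters $\xi,\eta,\zeta$ always denote countable ordinals, and $k,m,n$ natural numbers.

\begin{definition}
For $\alpha = \omega\eta + k$ let $q(\alpha) = \eta$, and let $s_n(\alpha)$ be $\eta + 1$ if $n < k$ and $\eta$ otherwise. Let $q(\infty) = s_n(\infty) = \infty$.
\end{definition}

\begin{observation}
\label{obs:split}
Let $\alpha \in \Omega$.
\begin{enumerate}
\item $s_n(\alpha) > \xi$ iff $\alpha > \omega\xi + n$.
\item $q(\alpha) = \min_n s_n(\alpha)$ and $\alpha = \min_n (\omega \cdot s_n(\alpha) + n)$.
\item If $\alpha < \infty$, then $s_n(\alpha) = \sup \{q(\beta) + 1 \mid \beta + n < \alpha\}$. Here $\beta + n < \alpha$ holds iff there is a chain $\alpha > \beta_0 > \ldots > \beta_n = \beta$.
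\end{enumerate}
\begin{proof}
Items 1 and 2 and the statement about chains are immediate. The supremum in Item 3 exceeds $\xi$ iff some $\beta \geq \omega\xi$ has $\beta + n < \alpha$, that is, iff $\omega\xi + n < \alpha$.
\end{proof}
\end{observation}

We use a variant of the usual ordinal values of open games (cf.~\cite{evans}).

\begin{definition}
A \emph{game} is a directed bipartite graph in which each vertex has countably many successors. The vertices on its two sides are called \emph{sup-vertices} and \emph{min-vertices}. A \emph{valuation} is a map $\val$ from the vertices to $\Omega$ such that
\[ \val(v) = \sup \{\val(w) + 1 \mid v \to w\}, \qquad \val(w) = \min \{\val(v) \mid w \to v\} \]
for all sup-vertices $v$ and min-vertices $w$.
\end{definition}

\begin{lemma}
\label{lem:unique}
Every game has exactly one valuation. Likewise, every countable directed graph has exactly one map $\rk$ from its vertices to $\Omega$ with $\rk(x) = \sup\{\rk(y) + 1 \mid x \to y\}$.
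\begin{proof}
The equations are monotone and $\Omega$ is a complete lattice, so solutions exist by the Knaster-Tarski theorem. For any valuation, a sup-vertex has value $\geq \xi$ iff for each $\eta < \xi$ it has a successor of value $\geq \eta$. A min-vertex has value $\geq \xi$ iff all its successors do. By induction on $\xi$, this determines which vertices have value $\geq \xi$. The argument for $\rk$ is the same.
\end{proof}
\end{lemma}

Of course $\rk$ is the usual rank, with $\rk(x) = \infty$ iff an infinite path starts at $x$. (Paths may repeat vertices.) We need two standard facts about it. First, $\rk(x) \geq \xi + n$ iff a path with $n$ edges leads from $x$ to a vertex of rank $\geq \xi$. Second, if $\rk(x) < \infty$, then the ranks of the vertices reachable from $x$ by non-empty paths are exactly the ordinals below $\rk(x)$.

\begin{definition}
The represented space $\Om$ has underlying set $\Omega$. A name of $\alpha$ is an enumeration, with pauses allowed, of the edges of a directed graph on $\N$ in which the root $0$ has rank $\alpha$.
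\end{definition}

\begin{observation}
\label{obs:graphs}
The subspace of $\Om$ formed by the countable ordinals is computably isomorphic to $\Cord$ via the identity.
\begin{proof}
We apply Theorem \ref{theo:pauly}. The empty graph names $0$. For $+1$, add a new root pointing to the old one. For $\sup$, take a disjoint union and add a new root pointing to all successors of the old roots. For $\Lower$, search for the vertices reachable from the root by non-empty paths, and use each as a new root.
\end{proof}
\end{observation}

From now on we may therefore name elements of $\Cord$ by graphs.

\subsection{From games to ranks}
A rank is built from suprema alone, whereas a game value also involves minima of infinite sets. We show that these minima can be removed at the price of a factor $\omega$. Finite minima are handled by the familiar product construction.

\begin{lemma}
\label{lem:product}
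Let $(x_i)_{i \in \N}$ be a sequence in $\Omega$, and write $x_D = \min_{i \in D} x_i$ for finite $D \subseteq \N$. Let $W$ be a set of pairs $(i,D)$ such that $x_i = \sup \{x_D + 1 \mid (i,D) \in W\}$ for all $i$. Then from a finite set $E$ and an enumeration of $W$ we can compute $x_E \in \Om$.
\begin{proof}
Enumerate the graph on the finite subsets of $\N$ in which $E \to E'$ iff for each $i \in E$ there is some $D \subseteq E'$ with $(i,D) \in W$. We have $x_E > \eta$ iff for each $i \in E$ there is $(i,D) \in W$ with $x_D \geq \eta$. This holds iff $x_{E'} \geq \eta$ for some $E'$ with $E \to E'$. Thus $E \mapsto x_E$ satisfies the rank equation, and $\rk(E) = x_E$ by Lemma \ref{lem:unique}.
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:merge}
From an enumeration of the edges of a countable game and a sequence $(v_n)_{n \in \N}$ of sup-vertices, we can compute $\min_n (\omega \cdot \val(v_n) + n) \in \Om$.
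\begin{proof}
For a min-vertex $w$ and $t \in \mathbb{Z}$, let $D_{w,t}$ be the finite set of successors of $w$ enumerated in the first $t$ steps. It is empty for $t \leq 0$. For sup-vertices $v$, min-vertices $w$, $t \in \mathbb{Z}$ and $n \in \N$ let
\begin{align*}
a_v &= \omega \cdot \val(v), \\
b_{w,t} &= \min \{a_v + k + 1 \mid k \in \N,\ v \in D_{w,t+k}\}, \\
c_n &= \min \{a_{v_{n+k}} + k + 1 \mid k \in \N\}.
\end{align*}
Separating the terms with $k = 0$ from the others gives
\begin{equation}
\label{eq:bc}
b_{w,t} = \min \big( \{a_v \mid v \in D_{w,t}\} \cup \{b_{w,t+1}\} \big) + 1, \qquad c_n = \min \{a_{v_n}, c_{n+1}\} + 1.
\end{equation}
If $\val(w) = \infty$, then $b_{w,t} = \infty$ for all $t$. Otherwise a successor of $w$ with value $\val(w)$ is enumerated eventually, so $b_{w,t} < \omega \cdot \val(w) + \omega$ for all $t$. Moreover, $b_{w,-m} \geq \omega \cdot \val(w) + m$. In both cases $\sup_t (b_{w,t} + 1) = \omega \cdot (\val(w) + 1)$. Since left multiplication by $\omega$ preserves suprema, we get
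\begin{equation}
\label{eq:a}
a_v = \sup \{b_{w,t} + 1 \mid v \to w,\ t \in \mathbb{Z}\}.
\end{equation}
Equations (\ref{eq:bc}) and (\ref{eq:a}) have the form required in Lemma \ref{lem:product}, and can be enumerated from the input. Hence we can compute $\min \{a_{v_0}, c_1\}$, which is the desired value.
\end{proof}
\end{proposition}

\subsection{A weaker fourth operation}
In the proof of Theorem \ref{theo:pauly}, $\Lower$ drives a recursion that terminates because the ordinals decrease. Proposition \ref{prop:merge} needs no termination, so we can tolerate errors in either direction.

\begin{definition}
The multivalued map $\Rough$ sends $(\alpha,n) \in \cord \times \N$ to any list $(\beta_i)_{i \in \N}$ with
\[ \sup \{\beta_i + \omega \mid \beta_i \neq \Skip\} = \sup \{\beta + \omega \mid \beta + n < \alpha\}. \]
\end{definition}

\begin{observation}
\label{obs:weaker}
If $\Lower$ is computable for a representation $\delta$, then so is $\Rough$. The converse fails.
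\begin{proof}
Iterating $\Lower$ exactly $n+1$ times lists $\{\beta \mid \beta + n < \alpha\}$.

For the second claim fix a non-computable $r \in \Baire$. Let $\delta(1\langle p,r\rangle) = \dnk(p)$, and let $\delta(0p) = \dnk(p)$ whenever this ordinal has the form $2 \cdot \beta$. Then $2$ has a computable $\delta$-name and $1$ has none, so $\Lower$ is not computable. To compute $\Rough$, pass to $\Cord$ and list $2 \cdot \beta$ for all $\beta$ with $\beta + n < \alpha$. This is possible because multiplication is computable on $\Cord$ \cite[Proposition 14]{pauly}, and correct because $2 \cdot \beta + \omega = \beta + \omega$.
\end{proof}
\end{observation}

\begin{proposition}
\label{prop:rough}
If $\Rough$ is computable for $\delta$, then $\id : (\cord,\delta) \to \Cord$ is computable.
\begin{proof}
As $\beta + \omega = \omega \cdot (q(\beta) + 1)$, Observation \ref{obs:split}(3) shows that a list $(\beta_i)$ is in $\Rough(\alpha,n)$ iff $\sup_i (q(\beta_i) + 1) = s_n(\alpha)$.

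Given a $\delta$-name $p$, we enumerate a game in the shape of a forest. Each min-vertex carries a $\delta$-name, and each sup-vertex a $\delta$-name and a number. The roots are sup-vertices $v_n$ carrying $(p,n)$. A sup-vertex carrying $(p',m)$ has one successor for each name in the list that the realizer of $\Rough$ produces from $(p',m)$, and that successor carries this name. A min-vertex carrying $p'$ has, for each $m$, a successor carrying $(p',m)$.

By the first paragraph and Observation \ref{obs:split}(2), assigning $s_m(\delta(p'))$ to the sup-vertices and $q(\delta(p'))$ to the min-vertices is a valuation. Proposition \ref{prop:merge} thus computes $\min_n (\omega \cdot s_n(\delta(p)) + n) = \delta(p)$.
\end{proof}
\end{proposition}

\begin{theorem}
\label{theo:rough}
For a representation $\delta$ of $\cord$, the map $\id : (\cord,\delta) \to \Cord$ is a computable isomorphism iff $0$, $+1$, countable $\sup$ and $\Rough$ are computable for $\delta$.
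\begin{proof}
The forward direction follows from Theorem \ref{theo:pauly}(2) and Observation \ref{obs:weaker}, the backward direction from Theorem \ref{theo:pauly}(1) and Proposition \ref{prop:rough}.
\end{proof}
\end{theorem}

Everything we prove below about $\Cord$ consequently holds for every representation making these four operations computable.

\section{The computable functions on $\Cord$}
\subsection{Systems of equations}

\begin{definition}
A \emph{move} is a finite word $u$ over $\N \cup \{*\}$. It acts on a sequence $\va \in \cord^\N$ letter by letter. The letter $*$ does nothing. A letter $j \in \N$ picks any ordinal below the $j$-th entry of the current sequence, and puts it in front. We write $u[\va]$ for the countable, possibly empty, set of outcomes.
\end{definition}

An outcome has the form $\vg\va$, where $\vg = (\gamma_0,\ldots,\gamma_{m-1})$ is the tuple of \emph{new} entries. The \emph{parent} of a new entry is the entry below which it was picked, and always stands further to the right. The number $m$ and the positions of the parents depend only on $u$. For a tuple $\vg$ of length $m$, we have $\vg\va \in u[\va]$ iff every new entry is smaller than its parent.

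\begin{definition}
\label{def:system}
A \emph{system} consists of two sets $A$, $B$ of triples (number, move, number) and a sequence $(e_n)_{n \in \N}$ of numbers. It is \emph{c.e.} if $A$ and $B$ are computably enumerable and $(e_n)$ is computable. Its \emph{solution} is the family of functions $G_e, H_d : \cord^\N \to \Omega$ satisfying
\begin{align*}
G_e(\va) &= \sup \{H_d(\vb) + 1 \mid (e,u,d) \in A,\ \vb \in u[\va]\}, \\
H_d(\va) &= \min \{G_e(\vb) \mid (d,u,e) \in B,\ \vb \in u[\va]\}.
\end{align*}
The system \emph{defines} the function $F(\va) = \min_n (\omega \cdot G_{e_n}(\va) + n)$. It is \emph{exact} if $G_{e_n} = s_n \circ F$ for all $n$.
\end{definition}

The equations describe the valuation of a game with vertices $(e,\va)$ and $(d,\va)$. By Lemma \ref{lem:unique}, every system therefore has exactly one solution. We will freely use other finite objects in place of numbers as indices.

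\begin{example}
\label{ex:identity}
Consider the equations $G_n(\va) = \sup \{H(\vb) + 1 \mid \vb \in 0^{n+1}[\va]\}$ and $H(\va) = \min_n G_n(\va)$. By Observation \ref{obs:split} they are solved by $G_n(\va) = s_n(\alpha_0)$ and $H(\va) = q(\alpha_0)$. With $e_n = n$, this is an exact system defining $\va \mapsto \alpha_0$.
\end{example}

\begin{proposition}
\label{prop:sound}
From an enumeration of a system and $\va \in \Cord^\N$, we can compute $F(\va) \in \Om$, where $F$ is the function defined by the system.
\begin{proof}
A name of $\va$ provides an enumeration of a graph with vertices $\bar r = (r_j)_{j \in \N}$ such that $\rk(r_j) = \alpha_j$. Let moves act on sequences of vertices: the letter $j$ picks a vertex reachable from the $j$-th entry by a non-empty path, and puts it in front. For a sequence $\bar x$ of vertices of countable rank, the rank sequences of the members of $u[\bar x]$ are exactly the members of $u[\rk(\bar x)]$.

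Consider the game with sup-vertices $(e,\bar x)$ and min-vertices $(d,\bar x)$, where $\bar x$ is an outcome of some move on $\bar r$, coded by its finitely many new entries. There is an edge $(e,\bar x) \to (d,\bar y)$ if $\bar y \in u[\bar x]$ for some $(e,u,d) \in A$. The edges leaving min-vertices are obtained from $B$ in the same way. We can enumerate this game, and $G_e(\rk(\bar x))$, $H_d(\rk(\bar x))$ is a valuation of it. Now apply Proposition \ref{prop:merge} with $v_n = (e_n,\bar r)$.
\end{proof}
\end{proposition}

\subsection{From realizers to equations}
For the converse we run a realizer on a generic name. Let $P$ be a non-empty tree of finite sequences over a countable set, without leaves. Its branches form a Polish space $[P]$ with non-empty basic open sets $[p]$ for $p \in P$. Recall that a Borel set is non-meager in $[p]$ iff it is comeager in $[p']$ for some $p' \sqsupseteq p$. Equivalently, it is comeager in $[p]$ iff it is non-meager in $[p']$ for all $p' \sqsupseteq p$ \cite[8.26]{kechris}.

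\begin{definition}
The \emph{generic supremum} $\gsup \varphi$ of $\varphi : [P] \to \Omega$ is the least $\gamma \in \Omega$ such that $\varphi \leq \gamma$ on a comeager set.
\end{definition}

Thus $\gsup \varphi > \xi$ iff $\varphi > \xi$ on a non-meager set. The next lemma is a Vaught transform for ranks.

\begin{lemma}
\label{lem:category}
Let $(\Gamma_p)_{p \in P}$ be finite sets of edges on $\N$ with $\Gamma_p \subseteq \Gamma_{p'}$ for $p \sqsubseteq p'$. For $z \in [P]$, let $\rk_z$ be the rank function of $\Gamma_z = \bigcup_{p \sqsubset z} \Gamma_p$, and let $\varphi(z) = \rk_z(0)$. Consider the game with sup-vertices $(p,x,n)$, min-vertices $(p,x)$ and the following edges:
\begin{enumerate}
\item $(p,x,n) \to (p',y)$ if $p' \sqsupseteq p$ and $\Gamma_{p'}$ contains a path with $n+1$ edges from $x$ to $y$.
\item $(p,x) \to (p',x,n)$ for all $p' \sqsupseteq p$ and all $n$.
\end{enumerate}
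Then $\val(\varepsilon,0,n) = s_n(\gsup \varphi)$ for all $n$, where $\varepsilon$ is the root of $P$.
\begin{proof}
The sets $\{z \mid \rk_z(x) \geq \xi\}$ are Borel, by induction on $\xi$. We prove the following for all $p,x,n$, again by induction on $\xi$:
\begin{itemize}
\item[(a)] $\val(p,x) \geq \xi$ iff $\{z \mid \rk_z(x) \geq \omega\xi\}$ is comeager in $[p]$.
\item[(b)] $\val(p,x,n) > \xi$ iff $\{z \mid \rk_z(x) > \omega\xi + n\}$ is non-meager in $[p]$.
\end{itemize}
The set in (a) is the intersection of the countably many sets $\{z \mid \rk_z(x) > \omega\eta + n\}$ with $\eta < \xi$ and $n \in \N$. So it is comeager in $[p]$ iff each of these is non-meager in each $[p']$ with $p' \sqsupseteq p$. By (b) for $\eta < \xi$, this says that $\val(p',x,n) \geq \xi$ for all $p' \sqsupseteq p$ and all $n$. This proves (a) for $\xi$.

The set in (b) is the union over $y \in \N$ of the sets $O_y \cap \{z \mid \rk_z(y) \geq \omega\xi\}$, where $O_y$ is the open set of those $z$ for which $\Gamma_z$ has a path with $n+1$ edges from $x$ to $y$. It is therefore non-meager in $[p]$ iff there are $y$ and $p' \sqsupseteq p$ such that $\Gamma_{p'}$ contains such a path and $\{z \mid \rk_z(y) \geq \omega\xi\}$ is comeager in $[p']$. By (a) for $\xi$, this says that $(p,x,n)$ has a successor of value $\geq \xi$. This proves (b) for $\xi$.

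By (b), $\val(\varepsilon,0,n) > \xi$ iff $\gsup \varphi > \omega\xi + n$. Now apply Observation \ref{obs:split}(1).
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:complete}
From a machine $M$ we can compute an exact c.e.~system with the following property: If $M$ computes a realizer of $f :\subseteq \Cord^\N \to \Cord$, then the function defined by the system extends $f$. The same holds relative to any oracle.
\begin{proof}
\emph{The system.} An infinite word over $\N \cup \{*\}$ describes how to grow a forest. Start with the sequence of roots $r_0,r_1,\ldots$. On reading $*$ do nothing. On reading $j$, create a new child of the $j$-th vertex in the current sequence, and put it in front. In this way the word computes a name of $(\rk(r_j))_{j \in \N} \in \Om^\N$. We feed this name to $M$, which by Observation \ref{obs:graphs} may be assumed to read and write graphs. For a move $u$, let $\Gamma_u$ be the set of edges output by the combined procedure in its first $|u|$ steps on words starting with $u$. As at most $|u|$ letters are read in this time, $\Gamma_u$ is well-defined, computable from $u$, and monotone in $u$.

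The system has indices $(u,x,n)$ and $(u,x)$ for moves $u$ and $x,n \in \N$. We set $e_n = (\varepsilon,0,n)$ and
\begin{align*}
A &= \{((u,x,n),\, u',\, (uu',y)) \mid \Gamma_{uu'} \text{ has a path with $n+1$ edges from $x$ to $y$}\}, \\
B &= \{((u,x),\, u',\, (uu',x,n)) \mid u,u' \text{ moves},\ x,n \in \N\}.
\end{align*}

\emph{Its solution.} Fix any $\va \in \cord^\N$. Let $P$ be the set of pairs $(u,\vb)$ with $\vb \in u[\va]$. Such a pair is a word whose numerical letters are tagged with the ordinals they picked. Hence $P$ is a tree over a countable set, and the letter $*$ ensures that it has no leaves. The extensions of $(u,\vb)$ are the pairs $(uu',\vb')$ with $\vb' \in u'[\vb]$.

Put $\Gamma_{(u,\vb)} = \Gamma_u$, and consider the game and the function $\varphi$ from Lemma \ref{lem:category}. The equations of our system say that
\[ ((u,\vb),x,n) \mapsto G_{(u,x,n)}(\vb), \qquad ((u,\vb),x) \mapsto H_{(u,x)}(\vb) \]
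is a valuation of that game. Therefore $G_{e_n}(\va) = s_n(\gsup \varphi)$. By Observation \ref{obs:split}(2), the function $F$ defined by the system satisfies
\begin{equation}
\label{eq:gsup}
F(\va) = \gsup \varphi,
\end{equation}
and the system is exact.

\emph{Comparison with $f$.} A branch $z \in [P]$ is an infinite word together with a tagging of its forest, in which $r_j$ has tag $\alpha_j$ and children have smaller tags than their parents. Call $z$ \emph{full} if for all $\gamma < \beta$, each vertex with tag $\beta$ has a child with tag $\gamma$. For a fixed $\gamma < \sup_j \alpha_j$ and a fixed vertex (a root, or the one created at a given step, if any) this requirement is open and dense. So the full branches form a dense $G_\delta$-set.

On a full branch the tagging is the rank function, and thus $M$ receives a name of $\va$. If $M$ realizes $f$ and $\va \in \dom(f)$, it follows that $\varphi$ equals $f(\va)$ on a comeager set. Then $F(\va) = f(\va)$ by (\ref{eq:gsup}).
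\end{proof}
\end{proposition}

The two translations together give our main result.

\begin{theorem}
\label{theo:main}
For $f :\subseteq \Cord^\N \to \Cord$, the following are equivalent:
\begin{enumerate}
\item $f$ is computable.
\item $f$ is a restriction of the function defined by a c.e.~system.
\item $f$ is a restriction of the function defined by an exact c.e.~system.
\end{enumerate}
The translations between machines and systems are effective. The equivalences remain true if \emph{computable} is replaced by \emph{continuous} and \emph{c.e.} is omitted.
\begin{proof}
Proposition \ref{prop:complete} gives $(1) \Rightarrow (3)$, and $(3) \Rightarrow (2)$ is trivial. Proposition \ref{prop:sound} and Observation \ref{obs:graphs} give $(2) \Rightarrow (1)$. The last claim follows by relativization, since every system is c.e.~in some oracle.
\end{proof}
\end{theorem}

The suprema in Definition \ref{def:system} combine the four operations of Theorem \ref{theo:pauly}. The minima over smaller ordinals are an additional ingredient, and cannot be avoided:

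\begin{example}
If no move occurring in $B$ picks an ordinal, then induction on $\xi$ shows that the sets $\{G_e \geq \xi\}$ and $\{H_d \geq \xi\}$ are upwards closed, so the system defines a monotone function. However, the function with $f(0) = \omega + 1$ and $f(\alpha) = \omega$ for $\alpha > 0$ is computable. Attach paths of all finite lengths and one further vertex $x$ to the root of the output. Then attach longer and longer finite paths to $x$, for as long as no edge leaving the root of the input has appeared.
\end{example}

\subsection{Extension and selection}

\begin{corollary}
Every computable $f :\subseteq \Cord^\N \to \Cord$ extends to a total computable function $F : \Cord^\N \to \Om$.
\begin{proof}
Apply Proposition \ref{prop:complete} and then Proposition \ref{prop:sound}.
\end{proof}
\end{corollary}

The next two corollaries use the boundedness theorem, by which a well-founded analytic relation on a Polish space has countable rank \cite[31.1]{kechris}. In the setting of Lemma \ref{lem:category}, it implies that if $\varphi < \infty$ on a $G_\delta$-set $Z$, then $\varphi$ has a countable bound on $Z$. Indeed, apply it to the edges $(z,x) \to (z,y)$, where $z \in Z$ and $x \to y$ is an edge of $\Gamma_z$ reachable from $0$.

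\begin{corollary}
Let $f :\subseteq \Cord^\N \rightrightarrows \Cord$ be computable, and let each set $f(\va)$ be closed under suprema of non-empty countable subsets. Then there is a computable single-valued $F$ with $F(\va) \in f(\va)$ for all $\va \in \dom(f)$.
\begin{proof}
Carry out the proof of Proposition \ref{prop:complete} with a machine for $f$, and let $\va \in \dom(f)$. On the full branches, $\varphi$ takes values in $f(\va)$, and by boundedness only countably many. Let $V$ be the set of values taken on a non-meager set of full branches. Then $\varphi(z) \in V$ for comeager many $z$. Hence $V \neq \emptyset$, and $F(\va) = \gsup \varphi = \sup V \in f(\va)$.
\end{proof}
\end{corollary}

The supremum of a continuous function from $\Baire$ to $\Cord$ cannot be computed from the function \cite[Proposition 24]{pauly}. This changes once meager sets are ignored.

\begin{corollary}
$\gsup : \mathcal{C}(\Baire,\Cord) \to \Cord$ is computable.
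\begin{proof}
Let $P = \N^*$, and let $\Gamma_p$ be the output of the given realizer after $|p|$ steps on inputs extending $p$. By Lemma \ref{lem:category}, Observation \ref{obs:split}(2) and Proposition \ref{prop:merge}, we can compute the generic supremum in $\Om$. It is countable by boundedness.
\end{proof}
\end{corollary}

\section{Continuity on countable domains}
We now use Theorem \ref{theo:main} to obtain a test for continuity that mentions neither machines nor equations. Roughly, a lower bound on $f(\va)$ has to persist when it and the large entries of $\va$ are moved down together to a nearby multiple of $\omega$.

\begin{definition}
\label{def:reflecting}
Write $\va \equiv_\zeta \vb$ if $\min\{\alpha_j,\omega\zeta\} = \min\{\beta_j,\omega\zeta\}$ for all $j$. For $\zeta \leq \xi$ and $K \in \N$, call $\vb$ a \emph{$(\xi,\zeta,K)$-copy} of $\va$ if $\va \equiv_\zeta \vb$ and
\[ \alpha_j > \omega\xi + k \ \Rightarrow \ \beta_j > \omega\zeta + k \qquad \text{for all } j,k < K. \]
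A function $f :\subseteq \cord^\N \to \cord$ is \emph{reflecting} if, whenever $f(\va) > \omega\xi + n$, there are $K \in \N$ and an ordinal $\xi_0 \leq \xi$ which is $0$ or a successor, such that $f(\vb) > \omega\zeta + n$ for every $\zeta \in [\xi_0,\xi]$ and every $(\xi,\zeta,K)$-copy $\vb \in \dom(f)$ of $\va$.
\end{definition}

\subsection{Continuous functions are reflecting}
For a finite tuple $\vg$, let $\vg^\eta$ be the tuple with entries $\min \{\gamma_i, \omega\eta + i\}$.

\begin{observation}
\label{obs:trim}
If $\vg\va \in u[\va]$, and $\beta_j \geq \min \{\alpha_j, \omega\eta + \omega\}$ for all $j$, then $\vg^\eta\vb \in u[\vb]$.
\begin{proof}
If the parent of $\gamma_i$ is $\gamma_{i'}$, then $\gamma_i < \gamma_{i'}$ and $i < i'$, so $\gamma^\eta_i < \gamma^\eta_{i'}$. If the parent is $\alpha_j$, then $\gamma_i^\eta < \min \{\alpha_j, \omega\eta + \omega\} \leq \beta_j$.
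\end{proof}
\end{observation}

The following adapts \name{Steel}'s retagging lemma \cite{steel} to systems.

\begin{lemma}
\label{lem:retag}
In any system, if $\va \equiv_\xi \vb$ and $H_d(\va) \geq \xi$, then $H_d(\vb) \geq \xi$.
\begin{proof}
We use induction on $\xi$. Let $(d,u,e) \in B$, $\vg\vb \in u[\vb]$ and $\eta < \xi$. We have to show that $G_e(\vg\vb) > \eta$.

As $\omega\eta + \omega \leq \omega\xi$, Observation \ref{obs:trim} gives $\vg^\eta\va \in u[\va]$, and so $G_e(\vg^\eta\va) \geq H_d(\va) > \eta$. Hence there are $(e,u',d') \in A$ and $\vt\vg^\eta\va \in u'[\vg^\eta\va]$ with $H_{d'}(\vt\vg^\eta\va) \geq \eta$.

Each entry of $\vg\vb$ is at least the minimum of $\omega\eta + \omega$ and the corresponding entry of $\vg^\eta\va$. A second use of Observation \ref{obs:trim} thus gives $\vt^\eta\vg\vb \in u'[\vg\vb]$. Since $\vt^\eta\vg\vb \equiv_\eta \vt\vg^\eta\va$, the induction hypothesis yields $H_{d'}(\vt^\eta\vg\vb) \geq \eta$. Therefore $G_e(\vg\vb) > \eta$.
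\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:necessary}
Every continuous $f :\subseteq \Cord^\N \to \Cord$ is reflecting.
\begin{proof}
Take an exact system for $f$ by Theorem \ref{theo:main}, and let $f(\va) > \omega\xi + n$. Then $G_{e_n}(\va) > \xi$, so there are $(e_n,u,d) \in A$ and $\vg\va \in u[\va]$ with $H_d(\vg\va) \geq \xi$. By Observation \ref{obs:trim} and Lemma \ref{lem:retag} we may replace $\vg$ by $\vg^\xi$, and thus assume $\gamma_i \leq \omega\xi + i$ for all $i$.

Let $K$ exceed the length of $\vg$ and every $j$ for which $\alpha_j$ is a parent. Let $\xi_0$ be the least ordinal such that all $\gamma_i$ below $\omega\xi$ are below $\omega\xi_0$. Then $\xi_0 \leq \xi$, and $\xi_0$ is $0$ or a successor because $\vg$ is finite.

Let $\zeta \in [\xi_0,\xi]$, and let $\vb \in \dom(f)$ be a $(\xi,\zeta,K)$-copy of $\va$. Obtain $\vg'$ from $\vg$ by replacing each entry $\omega\xi + k$ by $\omega\zeta + k$. We claim that $\vg'\vb \in u[\vb]$. The unchanged entries are below $\omega\zeta$, so the order among the new entries is preserved. Now let $\gamma_i$ have parent $\alpha_j$. If $\gamma_i < \omega\xi$, then $\gamma'_i = \gamma_i < \min \{\alpha_j,\omega\zeta\} \leq \beta_j$. If $\gamma_i = \omega\xi + k$, then $j,k < K$ and $\alpha_j > \omega\xi + k$, so $\beta_j > \omega\zeta + k = \gamma_i'$. This proves the claim.

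As $\vg'\vb \equiv_\zeta \vg\va$, Lemma \ref{lem:retag} gives $H_d(\vg'\vb) \geq \zeta$. Hence $s_n(f(\vb)) = G_{e_n}(\vb) > \zeta$, which means that $f(\vb) > \omega\zeta + n$.
\end{proof}
\end{proposition}

\subsection{Reflecting functions on countable domains are continuous}
Let $\cG$ and $\cH$ be the classes of functions occurring as some $G_e$, respectively $H_d$, in the solution of some system, not necessarily a c.e.~one. A function of one ordinal is regarded here as a function of the entry $\alpha_0$.

\begin{lemma}
\label{lem:closure}
The classes $\cG$ and $\cH$ have the following closure properties.
\begin{enumerate}
\item For countably many $h_i \in \cH$ and moves $u_i$, the function $\va \mapsto \sup \{h_i(\vb) + 1 \mid i,\ \vb \in u_i[\va]\}$ is in $\cG$, and the function $\va \mapsto \min \{h_i(\vb) \mid i,\ \vb \in u_i[\va]\}$ is in $\cH$.
\item $\cG \subseteq \cH$. The class $\cG$ is closed under countable suprema and contains all constants $\xi$.
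\item For any $\pi : \N \to \N$, both classes are closed under the substitution $\va \mapsto \va \circ \pi$. In particular, $\va \mapsto s_k(\alpha_j)$ is in $\cG$.
\item $\cG$ is closed under binary minima.
\end{enumerate}
\begin{proof}
Countably many systems can be united after making their indices disjoint, and an equation for a fresh index can be added, without changing the old solutions. This gives the first part of Item 1 and the inclusion $\cG \subseteq \cH$. For the second part of Item 1, insert the equation of each $h_i$ and concatenate the moves. For suprema in $\cG$, unite the right-hand sides. The constants are obtained inductively from $\xi = \sup_{\eta < \xi} (\eta + 1)$.

For Item 3, let $\pi^+(0) = 0$ and $\pi^+(j+1) = \pi(j) + 1$. Picking $\gamma$ below entry $j$ of $\va \circ \pi$ is the same as picking it below entry $\pi(j)$ of $\va$, and $\gamma(\va \circ \pi) = (\gamma\va) \circ \pi^+$. Translating moves letter by letter in this way, we see that the functions $G_e(\va \circ \rho)$ and $H_d(\va \circ \rho)$ for $\rho \in \{\pi,\pi^+,\pi^{++},\ldots\}$ solve a system. The claim about $s_k$ now follows from Example \ref{ex:identity}.

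For Item 4, let $g(\va)$ be the supremum of $h_i(\vg\va) + 1$ over $i$ and $\vg\va \in u_i[\va]$, and $g'(\va)$ that of $h'_l(\vg'\va) + 1$ over $l$ and $\vg'\va \in u'_l[\va]$. Then $\min \{g(\va),g'(\va)\}$ is the supremum of all $\min \{h_i(\vg\va), h'_l(\vg'\va)\} + 1$. For fixed $i,l$, the sequences $\vg'\vg\va$ are the outcomes of a single move, namely $u_i$ followed by a translate of $u'_l$. The inner minimum is an $\cH$-function of $\vg'\vg\va$ by Items 3 and 1. Another use of Item 1 finishes the proof.
\end{proof}
\end{lemma}

For a function $h$ into $\Omega$, let $h^{[\xi]}$ agree with $h$ where $h < \xi$, and be $\infty$ elsewhere. The next lemma parallels the coding of $\Pi^0_{2\xi}$-sets by trees that are either ill-founded or of rank below $\omega\xi$, as in \cite{kls}. We need in addition that small values are preserved exactly.

\begin{lemma}
\label{lem:stretch}
If $h \in \cH$ and $g \in \cG$, then $h^{[\xi]} \in \cH$ and $g^{[\xi+1]} \in \cG$.
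\begin{proof}
We use induction on $\xi$, for all $h$ and $g$ at once. If $h(\va) = \min \{g_i(\vb) \mid i,\ \vb \in u_i[\va]\}$ with $g_i \in \cG$, then
\[ h^{[\xi]}(\va) = \min \{g_i^{[\eta+1]}(\vb) \mid \eta < \xi,\ i,\ \vb \in u_i[\va]\}. \]
This gives the first claim for $\xi$. If $g(\va) = \sup \{h_i(\vb) + 1 \mid i,\ \vb \in u_i[\va]\}$ with $h_i \in \cH$, then
\[ g^{[\xi+1]}(\va) = \sup \{h_i^{[\xi]}(\vb) + 1 \mid i,\ \vb \in u_i[\va]\}. \]
Indeed, both sides equal $g(\va)$ if all $h_i(\vb)$ are below $\xi$, and both are $\infty$ otherwise. This gives the second claim for $\xi$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:agree}
For each $\va \in \cord^\N$ there is $h_{\va} \in \cH$ such that $h_{\va}(\va) = \infty$, and $h_{\va}(\vb) \geq \zeta$ implies $\va \equiv_\zeta \vb$.
\begin{proof}
For $\alpha \in \cord$ define
\[ L_\alpha(\beta) = \begin{cases} \infty & \beta \geq \alpha \\ q(\beta) & \beta < \alpha, \end{cases} \qquad\qquad U_\alpha(\beta) = \begin{cases} \infty & \beta \leq \alpha \\ q(\alpha) & \beta > \alpha. \end{cases} \]
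We have $L_\alpha = \min \{s_m^{[\zeta+1]} \mid \omega\zeta + m < \alpha\}$. For $\beta \geq \alpha$, all terms are $\infty$. For $\beta < \alpha$, all terms are at least $q(\beta)$, and the one with $\omega\zeta + m = \beta$ equals $q(\beta)$. So $L_\alpha \in \cH$.

We show $U_\alpha \in \cH$ by induction on $\alpha = \omega\eta + k$. The function $N = \sup \{U_{\alpha'} + 1 \mid \alpha' < \omega\eta\}$ is in $\cG$ by the induction hypothesis. It satisfies $N(\gamma) = \infty$ for $\gamma < \omega\eta$, and $N(\gamma) = \eta$ for $\gamma \geq \omega\eta$. There is some $\gamma \geq \omega\eta$ with $\gamma + k < \beta$ iff $\beta > \alpha$. Hence $U_\alpha(\beta) = \min \{N(\gamma) \mid \gamma + k < \beta\}$, which is a minimum over the outcomes of the move $0^{k+1}$.

Finally let $h_{\va}(\vb) = \min_j \min \{L_{\alpha_j}(\beta_j), U_{\alpha_j}(\beta_j)\}$. The $j$-th term is $\infty$ if $\alpha_j = \beta_j$, and $q(\min \{\alpha_j,\beta_j\})$ otherwise. If it is at least $\zeta$, then $\alpha_j$ and $\beta_j$ are equal or both at least $\omega\zeta$.
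\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:sufficient}
Every reflecting $f :\subseteq \Cord^\N \to \Cord$ with countable domain is continuous.
\begin{proof}
Fix $n \in \N$ and $\va \in \dom(f)$. By induction on $\xi < s_n(f(\va))$ we construct $g_\xi \in \cG$ with
\begin{equation}
\label{eq:minorant}
g_\xi(\va) > \xi \qquad \text{and} \qquad g_\xi \leq s_n \circ f \ \text{ on } \dom(f).
\end{equation}
As $f(\va) > \omega\xi + n$, Definition \ref{def:reflecting} provides $K$ and $\xi_0$. Let $g(\vb)$ be the minimum of $\xi + 1$, of $h_{\va}(\vb) + 1$, and of the finitely many $s_k(\beta_j)$ with $j,k < K$ and $\alpha_j > \omega\xi + k$. Then $g \in \cG$ by Lemmas \ref{lem:closure} and \ref{lem:agree}, and $g(\va) = \xi + 1$. If $g(\vb) > \zeta$, then $\zeta \leq \xi$ and $\vb$ is a $(\xi,\zeta,K)$-copy of $\va$. By the choice of $K$ and $\xi_0$, we conclude for $\vb \in \dom(f)$ that
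\begin{equation}
\label{eq:high}
g(\vb) > \zeta \geq \xi_0 \ \Rightarrow \ s_n(f(\vb)) > \zeta.
\end{equation}
If $\xi_0 = 0$, we can thus take $g_\xi = g$.

If $\xi_0 = \eta + 1$, then $\eta < \xi$, and we let $g_\xi = \min \{g, g_\eta^{[\eta+1]}\}$. This is in $\cG$ by Lemmas \ref{lem:closure} and \ref{lem:stretch}. As $g_\eta(\va) > \eta$, the second term is $\infty$ at $\va$, and so $g_\xi(\va) = \xi + 1$. Now suppose that $g_\xi(\vb) > \zeta$ for some $\vb \in \dom(f)$. If $\zeta > \eta$, then $s_n(f(\vb)) > \zeta$ by (\ref{eq:high}). If $\zeta \leq \eta$, then $g_\eta^{[\eta+1]}(\vb) > \zeta$ implies $g_\eta(\vb) > \zeta$, and $s_n(f(\vb)) > \zeta$ follows from the induction hypothesis. This establishes (\ref{eq:minorant}).

For each $n$, take the supremum of the functions $g_\xi$ over all $\va \in \dom(f)$ and all $\xi < s_n(f(\va))$. This supremum is countable, hence in $\cG$, and by (\ref{eq:minorant}) it agrees with $s_n \circ f$ on $\dom(f)$. Unite the corresponding systems, and let $e_n$ be the index of the $n$-th supremum. By Observation \ref{obs:split}(2), the resulting system defines an extension of $f$. So $f$ is continuous by Theorem \ref{theo:main}.
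\end{proof}
\end{proposition}

\begin{theorem}
\label{theo:reflect}
A function $f :\subseteq \Cord^\N \to \Cord$ with countable domain is continuous iff it is reflecting.
\begin{proof}
This is the conjunction of Propositions \ref{prop:necessary} and \ref{prop:sufficient}.
\end{proof}
\end{theorem}

For uncountable domains we only claim that reflection is necessary. There, the exact criterion is Theorem \ref{theo:main}.

\subsection{Some examples}
On countable domains, continuity places no constraint on values that are infinitely far above the arguments.

\begin{corollary}
Let $m \geq 1$, let $D \subseteq \cord^m$ be countable, and let $f : D \to \cord$ be any function with $f(\va) \geq (\max_j \alpha_j) + \omega$ for all $\va \in D$. Then $f$ is continuous.
\begin{proof}
Let $f(\va) > \omega\xi + n$, and take $K = 0$. If $\max_j \alpha_j < \omega\xi$, let $\xi_0 = q(\max_j \alpha_j) + 1$. Then the only copy to be considered is $\va$ itself. Otherwise let $\xi_0 = 0$. Then each $(\xi,\zeta,0)$-copy $\vb \in D$ has an entry $\geq \omega\zeta$, and so $f(\vb) \geq \omega\zeta + \omega$.
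\end{proof}
\end{corollary}

Close to the identity, on the other hand, continuity is delicate.

\begin{example}
\label{ex:shift}
Let $f_\eta(\alpha) = \alpha$ for $\alpha < \omega\eta$ and $f_\eta(\alpha) = \alpha + 1$ otherwise. Consider $f_\eta$ on a countable initial segment containing $\omega\eta$. Then $f_\eta$ is continuous iff $\eta$ is $0$ or a successor.

Suppose that $\eta$ is $0$ or a successor, let $f_\eta(\alpha) > \omega\xi + n$, and take $K = n+1$. If $\alpha > \omega\xi + n$, then $\xi_0 = 0$ works. Otherwise $\alpha = \omega\xi + n$ and $\xi \geq \eta$. Then $\xi_0 = \eta$ works, since every copy $\beta$ satisfies $\beta \geq \omega\zeta + n \geq \omega\eta$. If $\eta$ is a limit, then $f_\eta(\omega\eta) > \omega\eta$. But for all $\zeta < \eta$ and all $K$, the ordinal $\omega\zeta$ is an $(\eta,\zeta,K)$-copy of $\omega\eta$, and $f_\eta(\omega\zeta) = \omega\zeta$.

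For every $\eta$, the condition $f_\eta(\alpha) > \omega\xi + n$ is equivalent either to $\alpha > \omega\xi + n$ or to $\alpha \geq \omega\xi + n$, and so is $\Sigma^0_{2\xi+1}$ in the names. The Borel classes of the thresholds therefore do not reveal the discontinuity of $f_\omega$.
\end{example}

\begin{example}
The map $\va \mapsto \max \{\omega, \min_j \alpha_j\}$ is not continuous on $\Cord^\N$. It sends the constant sequence $\omega + 1$ to a value above $\omega$. For any $K$, replacing all entries from position $K$ on by $\omega$ yields a $(1,1,K)$-copy, which is sent to $\omega$. So the map is not reflecting, and Proposition \ref{prop:necessary} applies.

Consequently, Propositions 30 and 32 of \cite{pauly}, which assert that countable minima of infinite ordinals are computable, do not hold as stated. Neither is used above. The computability of binary minima, which is derived from the former in \cite[Theorem 31]{pauly}, remains true by Lemma \ref{lem:product}. This example also shows that the factor $\omega$ in Definition \ref{def:system} cannot simply be dropped: a countable minimum is not itself a computable operation on $\Cord$.
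\end{example}

\begin{thebibliography}{99}
\bibitem{bdnt} I.~Ben Yaacov, M.~Doucha, A.~Nies \& T.~Tsankov (2017): \emph{Metric Scott analysis}. Advances in Mathematics 318.
\bibitem{evans} C.~D.~A.~Evans \& J.~D.~Hamkins (2014): \emph{Transfinite game values in infinite chess}. Integers 14.
\bibitem{goh} J.~L.~Goh (2019): \emph{Some computability-theoretic reductions between principles around $\mathsf{ATR}_0$}. arXiv:1905.06868.
\bibitem{gms} N.~Greenberg, A.~Montalb\'an \& T.~A.~Slaman (2011): \emph{Relative to any non-hyperarithmetic set}. arXiv:1110.1907.
\bibitem{dejong} T.~de Jong, N.~Kraus, A.~Mohammadzadeh \& F.~Nordvall Forsberg (2026): \emph{Generalized decidability via Brouwer trees}. LICS 2026, arXiv:2602.10844.
\bibitem{kechris} A.~S.~Kechris (1995): \emph{Classical Descriptive Set Theory}. Springer.
\bibitem{kmp} T.~Kihara, A.~Marcone \& A.~Pauly (2020): \emph{Searching for an analogue of $\mathrm{ATR}_0$ in the Weihrauch lattice}. Journal of Symbolic Logic 85.
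\bibitem{kleene} S.~C.~Kleene (1936): \emph{General recursive functions of natural numbers}. Mathematische Annalen 112.
\bibitem{kmv} J.~F.~Knight, S.~Miller \& M.~Vanden Boom (2007): \emph{Turing computable embeddings}. Journal of Symbolic Logic 72.
\bibitem{kls} B.~K\"oksal, M.~Lichman \& S.~Solecki (2026): \emph{Idealistic equivalence relations and the Lusin derivative}. arXiv:2609.21305.
\bibitem{pauly} A.~Pauly (2015): \emph{Computability on the space of countable ordinals}. arXiv:1501.00386.
\bibitem{synthetic} A.~Pauly (2016): \emph{On the topological aspects of the theory of represented spaces}. Computability 5.
\bibitem{shore} R.~A.~Shore (1993): \emph{On the strength of Fra\"iss\'e's conjecture}. In: Logical Methods, Birkh\"auser.
\bibitem{steel} J.~R.~Steel (1978): \emph{Forcing with tagged trees}. Annals of Mathematical Logic 15.
\bibitem{vandenboom} M.~Vanden Boom (2007): \emph{The effective Borel hierarchy}. Fundamenta Mathematicae 195.
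\bibitem{vaught} R.~Vaught (1974): \emph{Invariant sets in topology and logic}. Fundamenta Mathematicae 82.
\end{thebibliography}

\end{document}
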